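# Importance sampling with exponentially small bias, and exact unbiasedness at no asymptotic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** When unnormalized importance weights are only assumed to have a finite $p$-th moment, self-normalized importance sampling and independent Metropolis–Hastings guarantee only a polynomially small bias. We give explicit signed weights whose bias is exponentially small and whose asymptotic variance is that of importance sampling. If $\rho$ is the relative second moment of the weights, the optimal number of draws for bias $\varepsilon$ is of order $\rho\log(1/\varepsilon)$, whereas nonnegative normalized weights need order $\rho/\varepsilon$.

We then show that every real-analytic function of a mean has an exactly unbiased estimator that needs no knowledge of the distribution. It is unbiased under one moment and asymptotically efficient under two, and its cost can be given any subexponential tail. Neither analyticity nor the tail can be improved.

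## 1. The problem and previous results

Let $X_1,X_2,\dots$ be i.i.d. from a proposal $q$. Let $w\ge0$ be a weight function with unknown mean $Z\in(0,\infty)$. Put $\omega=w/Z$, $d\pi=\omega\,dq$, $w_i=w(X_i)$, $\omega_i=\omega(X_i)$ and $f_i=f(X_i)$. We want to estimate $\pi(f)$. Write
$$
\rho_p=(\mathbb E\omega^p)^{1/(p-1)},\qquad \rho=\rho_2,\qquad \sigma^2=\mathbb E[\omega^2(f-\pi(f))^2].
$$
Self-normalized importance sampling (SNIS) returns $\sum w_if_i/\sum w_i$ and has asymptotic variance $\sigma^2$. Cost is measured in draws.

Deligiannidis, Jacob, Khribch and Wang [1] study two questions for unbounded $w$.

**How small can the bias be with $N$ draws?**

- SNIS has bias of order $1/N$ [1, Theorem 2.1]. Leave-one-out and jackknife corrections improve the power under further assumptions [2, 3].
- Independent Metropolis–Hastings (IMH) has bias $O(N^{-(p-1)})$ for bounded $f$ when $\rho_p<\infty$. This is sharp up to logarithms [1, Section 4].
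- Shin, Pang and Jun [4] show that their "uniform race" has the same output law as IMH, and bound its error by $2\rho/(eN)$. IMH dominates importance resampling at every budget [4, 5]. Lower bounds for rules that select one draw are in [6].
- Exponential rates are known for bounded weights [7, 8]. They also follow from a truncated geometric series if the scale of $Z$ is known in advance.

**What does it cost to remove the bias?**

- A symmetrized version of the coupling estimator of [9] is asymptotically as efficient as SNIS if $w$ has more than four moments and $f$ has enough moments [1, Proposition 5.6]. The tail bound on its cost is polynomial.
- Multilevel estimators [10, 11] need extra moment or growth conditions.
- Taylor estimators [12–14] need tuning that depends on the unknown law. For $1/Z$, the estimator of [13] is efficient with oracle tuning. Its implementable version needs an upper bound on $Z$ and loses a constant factor. With pilot tuning, [14, Section 3.1] notes that finite variance cannot be guaranteed.

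We answer both questions, with lower bounds.

| | IMH and its couplings [1, 4] | This paper |
|---|---|---|
| Draws for bias $\varepsilon$ | $O(\rho/\varepsilon)$ | $\Theta(\rho\log(1/\varepsilon))$ |
| Moments of $w$ for an unbiased, efficient estimator | more than 4 | 2 |
| Tail bound on its cost | polynomial | $e^{-\kappa(t)}$ for any prescribed $\kappa(t)=o(t)$ |

## 2. Results

### 2.1 A fixed number of draws

Fix an integer $1\le k\le N$, and let $w_{(k)}$ be the $k$-th largest of $w_1,\dots,w_N$. Define
$$
\boxed{\;W_i=w_i\int_0^{1/w_{(k)}}\prod_{j\ne i}(1-tw_j)\,dt,\qquad \hat F_{N,k}=\sum_{i=1}^NW_if_i.\;}\tag{1}
$$
There is one safeguard. If $w_{(k)}=0$ or $\sum|W_i|>e^k$, let $\hat F_{N,k}$ be the SNIS estimate instead, or $f_1$ if all weights vanish.

The $W_i$ do not change when $w$ is rescaled. They sum to one, because $\sum_iw_i\prod_{j\ne i}(1-tw_j)$ is minus the derivative of $\prod_j(1-tw_j)$, which vanishes at the upper limit.

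For $k=1$, the $W_i$ are the selection probabilities of the uniform race [4], so $\hat F_{N,1}$ has the bias of IMH. For $k>1$ the integral continues past the first root of the product, and the weights can be negative.

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $p\in(1,2]$, $K=64^{1/(p-1)}\rho_p$ and $N\ge40Kk$. Then for every $f$ with values in $[0,1]$,
$$
|\mathbb E\hat F_{N,k}-\pi(f)|\le Ce^{-(p-1)k},\qquad \mathbb E|\hat F_{N,k}|\le C .
$$
If $p=2$, then also
$$
\|\hat F_{N,k}-\pi(f)\|_2\le\Big(1+\frac{C\rho}{N}\Big)\frac{\sigma}{\sqrt N}+Ce^{-k}.
$$

The estimator does not use $Z$, $p$ or $\rho_p$. For example, take $k=\lfloor N/\log N\rfloor$. The bias is then $O(e^{-(p-1)N/\log N})$ whenever $\rho_p<\infty$, and the variance of SNIS is retained whenever $\rho<\infty$.

### 2.2 Exact unbiasedness

Call $\kappa:\mathbb N\to\mathbb N$ *admissible* if it is positive, nondecreasing and satisfies $2\log n\le\kappa(n)=o(n)$. Every $o(n)$ function is dominated by an admissible one.

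Let $V_1,V_2,\dots$ be i.i.d. in $\mathbb R^d$, with mean $\mu$ and sample means $\bar V_N$.

**Theorem 2.** Let $g$ be real-analytic on an open set $\Omega\subset\mathbb R^d$, and let $\kappa$ be admissible. For each $N\ge1$ there is an estimator $\hat g_N$, whose definition depends only on $(g,\kappa,N)$, with the following properties.

1. It uses $T\ge N$ samples, where $T$ is independent of the samples and $\mathbb P(T>t)\le e^{-\kappa(t)}$ for all integers $t\ge N$. In particular, $\mathbb ET-N\to0$.
2. If $V_1$ is integrable and $\mu\in\Omega$, then $\hat g_N$ is integrable and $\mathbb E\hat g_N=g(\mu)$.
3. If also $s^2=\max_c\operatorname{Var}(V_{1,c})<\infty$, then $\hat g_N$ has finite variance for every $N$. Moreover, for $N\ge N_1$,
$$
\sqrt N\,\big\|\hat g_N-g(\mu)-\nabla g(\mu)\cdot(\bar V_N-\mu)\big\|_2\le\epsilon_Ns+C_1e^{-\kappa(N)},\qquad\epsilon_N\to0. \tag{2}
$$
The quantities $N_1,C_1,\epsilon_N$ can be chosen uniformly when $\mu$ lies in a compact subset of $\Omega$ and $s$ is bounded.
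4. The first stage of $\hat g_N$ uses exactly $N$ samples. It has bias $O(e^{-\kappa(N)})$ under the assumptions of part 2, and it also satisfies part 3.

Conversely, let $g$ be any function on a closed box. Suppose that for every admissible $\kappa$ there is an estimator that satisfies part 1 for some $N$ and, on the laws supported on the vertices of the box, is unbiased for $g(\mu)$ with uniformly bounded second moment. Then $g$ is real-analytic in the interior of the box.

There is no growth condition on $g$, and the samples need not lie in $\Omega$. Here are three consequences.

**Importance sampling.** Take $V=(w,wf)$ and $g(z,y)=y/z$. The estimator is unbiased for $\pi(f)$ whenever $\pi(|f|)<\infty$. If $\mathbb Ew^2$ and $\mathbb Ew^2f^2$ are finite, then
$$
\mathbb ET\cdot\operatorname{Var}(\hat g_N)\longrightarrow\sigma^2,
$$
and $\hat g_N$ satisfies the same central limit theorem as SNIS. These are exactly the conditions under which [1] states the asymptotic variance of SNIS itself.

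**Normalizing constants.** With $V=w$, we obtain unbiased estimators of $1/Z$ and $\log Z$. They attain the delta-method variance when $\mathbb Ew^2<\infty$. No negative moment is needed, in contrast with [1, Proposition 5.7].

**Sequential Monte Carlo.** This setting is left open in [1, Remark 1.1]. Let $V$ be the unbiased estimate of $(Z,Z\pi(f))$ from a run with $m$ particles, and suppose $m\operatorname{Cov}(V)\to\Sigma$. Apply Theorem 2 to independent runs, with $N=m$. By the uniformity in (2), the expected total number of particles times the variance tends to $\nabla g^{\top}\Sigma\nabla g$. This is the delta-method variance of the usual biased estimator.

### 2.3 Lower bounds

An *$N$-sample estimator* is any measurable function of $(w_i,f_i)_{i\le N}$ and independent randomness.

**Theorem 3.** Let $p\in(1,2]$ and $N\ge\bar\rho\ge3$. Let $\beta$ be the supremum of the absolute bias of an $N$-sample estimator over all problems with $\rho_p\le\bar\rho$ and $0\le f\le1$.

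(a) If the estimator takes values in an interval of length $L\ge1$, then
$$\beta\ge\frac{\bar\rho^{\,p-1}-1}{8\,(4LN)^{p-1}}.$$

(b) If its first absolute moment is at most $L$ on this class, with $L\ge1$, then
$$\beta\ge\tfrac14(12L)^{-5}e^{-100N/\bar\rho}.$$

(c) Let $\mathcal Q$ be the set of laws of $w$ on $\{1,2,\dots\}$ with $\mathbb Ee^{\sqrt w}<\infty$, and let $f=1/w$.

- If $N$-sample estimators $\hat F_N$ satisfy $\sup_N\mathbb E\hat F_N^2<\infty$ under each law in $\mathcal Q$, then under some law in $\mathcal Q$ their bias is not $O(e^{-cN})$ for any $c>0$.
- If a sequential estimator is unbiased with finite variance under each law in $\mathcal Q$, then under some law in $\mathcal Q$ its stopping time has no exponential moment.

Theorem 1 and part (b) show that, among estimators with bounded first moment, the minimax bias is $e^{-\Theta(N/\bar\rho)}$ for fixed $p$ and large $N/\bar\rho$.

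Part (a) with $L=1$ covers every method with nonnegative weights summing to one. It also shows that the exponentially high safeguard level in (1) is needed.

Part (c) shows that the restrictions $k=o(N)$ and $\kappa(t)=o(t)$ are unavoidable for a method that must work on every problem.

**Credit for techniques.** Products $\prod(1-tw_j)$ appear in the Taylor estimators [12–14], and their symmetrization is discussed in [14, Section 2.4]. The proof of Theorem 2 combines random truncation [15, 16], median-of-means [17], and Taylor expansion with sample splitting and U-statistics, as in functional estimation [18, 19].

## 3. Proof of Theorem 1

By scale invariance, replace $w$ by $\omega$ in (1). We compare (1) with the same integral stopped at the deterministic point $1/K$. For centred $f$, that version has mean exactly zero, and the integrand is exponentially small between the two upper limits. In this section $C$ denotes absolute constants.

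### Step 1: locating the upper limit

We have $\mathbb E\omega^p=K^{p-1}/64$, so $\mathbb E[\omega;\omega>K]\le1/64$. Let $v$ be a median of $\omega$ under $\pi$:
$$
\mathbb E[\omega;\omega\le v]\ge\tfrac12,\qquad \mathbb E[\omega;\omega\ge v]\ge\tfrac12 .
$$
Then $0<v\le K$ and
$$
\mathbb P(\omega\ge v)\ge K^{-1}\mathbb E[\omega;v\le\omega\le K]\ge\frac{31}{64K}.
$$
Let $G=\{\omega_{(k)}\ge v\}$. A Chernoff bound for the number of $j$ with $\omega_j\ge v$ gives
$$
\mathbb P(G^c)\le\exp\Big(k-(1-e^{-1})\frac{31N}{64K}\Big)\le e^{-11k}.\tag{3}
$$

### Step 2: bounding the integrand

Define
$$
\Phi(t)=\prod_{j=1}^N\Big(|1-t\omega_j|+\frac{\omega_j}{N}\Big),\qquad D(t)=\#\{j:t\omega_j>1\}.
$$
Then $t\le1/\omega_{(k)}$ if and only if $D(t)<k$. Expanding the product gives
$$
\sum_i\omega_i\prod_{j\ne i}|1-t\omega_j|\le N\Phi(t).\tag{4}
$$

**Lemma 4.** Let $0<t\le1/v$, $\bar t=\max(t,1/N)$ and $\lambda>0$. If $\lambda\ge1$ or $t\ge1/N$, then
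$$
\mathbb E\big[\Phi(t)^p\lambda^{D(t)}\big]\le\exp\Big(3-\frac{Nt}2+\frac{\lambda N\bar t\,(K\bar t)^{p-1}}{16}\Big).
$$

*Proof.* The left side is $(\mathbb Eh)^N$, where $h=(|1-t\omega|+\omega/N)^p\lambda^{\mathbf 1\{t\omega>1\}}$.

For $x,y\in[0,1]$ we have $(x+y)^p\le\max\{x+y,(x+y)^2\}\le x+3y$. Hence $h\le1-t\omega+3\omega/N$ on $\{\bar t\omega\le1\}$. Since $N\ge K\ge v$, we have $\bar t\le1/v$, so this event contains $\{\omega\le v\}$. Its contribution to $\mathbb Eh$ is therefore at most $1-t/2+3/N$.

On $\{\bar t\omega>1\}$ we have $h\le\lambda(2\bar t\omega)^p$. This contributes at most $4\lambda\bar t^{\,p}K^{p-1}/64$. Add the two bounds and use $1+x\le e^x$. ∎

For $t\le1/K$, take $\lambda=e^2$. Since $K\bar t\le1$, $\bar t\le t+1/N$ and $e^2/16\le15/32$, the bound is at most $e^{4-Nt/32}$. Consequently
$$
\|\Phi(t)\|_p\le Ce^{-Nt/64},\qquad\|\Phi(t)\mathbf 1_{\{D(t)\ge k\}}\|_p\le Ce^{-k}e^{-Nt/64}.\tag{5}
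$$

For $1/K\le t\le1/v$, take $\lambda=1/(Kt)\le1$. Since $(Kt)^k\le e^{kKt}\le e^{Nt/40}$,
$$
\mathbb E[\Phi(t)^p;D(t)<k]\le(Kt)^ke^{3-7Nt/16}\le e^{3-Nt/4}.\tag{6}
$$

Now set
$$
A=N\int_0^{1/K}\Phi\,dt,\qquad
\Delta=N\int_0^{1/K}\Phi\,\mathbf 1_{\{D\ge k\}}\,dt+N\int_{1/K}^{1/v}\Phi\,\mathbf 1_{\{D<k\}}\,dt .
$$
Minkowski's integral inequality, (5) and (6) give
$$
\|A\|_p\le C,\qquad\|\Delta\|_p\le Ce^{-k}+Ce^{-N/(8K)}\le Ce^{-k}.\tag{7}
$$

### Step 3: the bias

Put
$$
\xi_i=\omega_i(f_i-\pi(f)),\qquad H_i=\int_0^{1/K}\prod_{j\ne i}(1-t\omega_j)\,dt,\qquad U=\sum_i\xi_iH_i .
$$
Each $\xi_i$ is centred and independent of $H_i$, so $\mathbb EU=0$. By (4), $|U|\le\sum\omega_i|H_i|\le A$. Also by (4), on $G$,
$$
\sum_i|W_i-\omega_iH_i|\le\Delta,\qquad\sum_i|W_i|\le A+\Delta .
$$

Let $B=\{A+\Delta>e^k\}$. By (7), $\mathbb P(B)\le Ce^{-pk}$.

Write $\mathcal E=\hat F_{N,k}-\pi(f)$. The weights sum to one, so the safeguard ensures $|\mathcal E|\le e^k$ always. On $G$ there are two cases. If the safeguard is not used, then $|\mathcal E-U|\le\Delta$. If it is used, then $B$ occurs and $|\mathcal E|\le1$. Therefore
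$$
|\mathcal E-U|\le\Delta+(1+A)\mathbf 1_B+(e^k+A)\mathbf 1_{G^c},\tag{8}
$$
$$
|\mathcal E|\le|U|+\Delta+\mathbf 1_B+e^k\mathbf 1_{G^c}.\tag{9}
$$

Take expectations in (8), and use Hölder's inequality with (3) and (7):
$$
|\mathbb E\mathcal E|\le Ce^{-k}+C\,\mathbb P(B)^{1-1/p}+e^{-10k}+C\,\mathbb P(G^c)^{1-1/p}\le Ce^{-(p-1)k}.
$$
Inequality (9) gives $\mathbb E|\hat F_{N,k}|\le C$.

### Step 4: the mean squared error

Let $p=2$. By (9), $\|\mathcal E\|_2\le\|U\|_2+Ce^{-k}$.

Put $m(t,u)=\mathbb E[(1-t\omega)(1-u\omega)]=1-t-u+\rho tu$. Separating diagonal and off-diagonal terms,
$$
\mathbb EU^2=\iint_{[0,1/K]^2}\Big[N\sigma^2m^{N-1}+N(N-1)\,tu\,(\mathbb E\xi_1\omega_1)^2m^{N-2}\Big]dt\,du .
$$
By Cauchy–Schwarz, $(\mathbb E\xi_1\omega_1)^2\le\rho\sigma^2$. On the square we have $\rho tu\le(t+u)/2$, and so
$$
0\le m\le e^{-t-u+\rho tu}\le e^{-(t+u)/2}.
$$
The inequality $e^x\le1+xe^x$ then gives
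$$
m^n\le e^{-n(t+u)}+n\rho tu\,e^{-n(t+u)/2}.
$$
Use this bound for $m^{N-1}$ and the preceding one for $m^{N-2}$, and integrate over the whole positive quadrant:
$$
\mathbb EU^2\le\sigma^2\Big[\frac N{(N-1)^2}+\frac{16\rho N}{(N-1)^3}+\frac{16\rho N^2}{(N-2)^4}\Big]\le\frac{\sigma^2}N\Big(1+\frac{C\rho}N\Big).
$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

A Taylor series centred at a pilot estimate can diverge when the pilot is bad. We therefore use only finite expansions, with a new pilot for each. We arrange that a bad pilot is so improbable that it outweighs the largest coefficients we allow.

Throughout, $|\cdot|$ is the maximum norm on $\mathbb R^d$.

### Step 1: estimating polynomials

For a power series $h(v)=\sum_\alpha c_\alpha(v-x)^\alpha$, put
$$|h|_{x,r}=\sum_\alpha|c_\alpha|\,r^{\alpha_1+\dots+\alpha_d}.$$
The binomial theorem gives
$$
|h|_{y,r}\le|h|_{x,\,r+|x-y|}.\tag{10}
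$$

Let $P$ be a polynomial of degree at most $k$. Let $P[B]=P[B_1,\dots,B_k]$ be its polar form, the unique symmetric function that is affine in each argument and equals $P(v)$ at $(v,\dots,v)$. To compute it, expand $P$ about any centre $x$ and replace each monomial $\prod_{u=1}^j(v-x)_{c_u}$ by the average of $\prod_{u=1}^j(B_{i_u}-x)_{c_u}$ over distinct indices $i_1,\dots,i_j$.

Suppose the $B_i$ are i.i.d. with mean $\mu$, and each coordinate of $B_i-\mu$ has $L^p$ norm at most $\tau$, where $p\in\{1,2\}$. Expanding about $\mu$ and using independence gives
$$
\mathbb EP[B]=P(\mu),\qquad\|P[B]\|_p\le|P|_{\mu,\tau}.\tag{11}
$$
When $p=2$, terms with different index sets are orthogonal. A monomial $M$ of degree $j$ centred at $\mu$ therefore satisfies
$$
\|M[B]\|_2\le\tau^j\binom kj^{-1/2}.\tag{12}
$$

### Step 2: one stage

For a stage with $n$ samples, set
$$
k=\kappa(4n),\qquad a=\lfloor(n/k)^{1/3}\rfloor,\qquad b=\lfloor(n-a^2k)/k\rfloor .
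$$
As $n\to\infty$, we have $a,b\to\infty$ and $bk/n\to1$. Choose $n_0$, depending only on $\kappa$, such that $a\ge2$ for all $n\ge n_0$. A stage with $n\ge n_0$ does the following.

1. Split the first $a^2k$ samples into $ak$ groups of size $a$. Let $x$ be the coordinatewise lower median of the group means.
2. Let $P$ be the Taylor polynomial of $g$ at $x$ of degree $k-1$. If $x\notin\Omega$, or if $|P|_{0,1}>e^{ak/4}$, set $P=0$ instead.
3. From the remaining samples, form $k$ batch means $B_1,\dots,B_k$, each of $b$ samples.

For the analysis only, choose $r\in(0,1]$ such that $g$ equals its Taylor series at $\mu$ on $\{|v-\mu|\le17r\}\subset\Omega$, with $\Gamma=|g|_{\mu,17r}<\infty$.

**Lemma 5.** If $V_1$ is integrable, then for all large $n$,
$$
\big\|\,|P-g|_{\mu,r}\,\big\|_2\le(\Gamma+1)e^{-2k}.
$$

*Proof.* First suppose $|x-\mu|\le r$. By (10), $|g|_{x,16r}\le\Gamma$. The Taylor polynomial thus satisfies
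$$
|P|_{0,1}\le|P|_{x,\,2+|\mu|}\le\Gamma\max\Big\{1,\frac{2+|\mu|}{16r}\Big\}^k.
$$
This is at most $e^{ak/4}$ for large $n$, so the polynomial is not discarded. Moreover,
$$
|P-g|_{\mu,r}\le|P-g|_{x,2r}\le8^{-k}\Gamma\le e^{-2k}\Gamma .
$$

Next let $\eta$ be the maximum, over coordinates, of the probability that a group mean deviates from $\mu$ by more than $r$. By the law of large numbers, $\eta\to0$. A median deviates by more than $r$ only if at least half of the group means do. Hence, for large $n$,
$$
\mathbb P(|x-\mu|>r)\le d\,2^{ak}\eta^{ak/2}\le e^{-ak}.
$$
By (10) and the discarding rule, we always have
$$|P-g|_{\mu,r}\le\Gamma+(1+|\mu|)^ke^{ak/4}.$$
This bound times $e^{-ak/2}$ is at most $e^{-2k}$ for large $n$, because $a\to\infty$. ∎

### Step 3: the estimator and its cost

Run stages $\ell=0,1,\dots$ on consecutive blocks of $n_\ell=2^\ell N$ samples. They produce $k_\ell=\kappa(4n_\ell)$, a polynomial $P_\ell$ and batch means $B^\ell$. With $P_{-1}=0$, put
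$$
Y_\ell=(P_\ell-P_{\ell-1})[B^\ell].
$$
If $n_\ell<n_0$, put $P_\ell=0$ and $Y_\ell=0$.

Let $k_{-1}=0$. Draw $J$ independently of the samples, with $\mathbb P(J\ge\ell)=e^{-k_{\ell-1}}$ for $\ell\ge0$. Define
$$
\hat g_N=\sum_{\ell=0}^Je^{k_{\ell-1}}Y_\ell,\qquad T=N(2^{J+1}-1).
$$
If $N(2^{\ell+1}-1)\le t<N(2^{\ell+2}-1)$, then $t<4n_\ell$, and so $\mathbb P(T>t)=e^{-k_\ell}\le e^{-\kappa(t)}$. Also $\mathbb ET-N\le\sum_{t\ge N}t^{-2}$. This proves part 1.

### Step 4: integrability and unbiasedness

Suppose $V_1\in L^p$ with $p\in\{1,2\}$. Each $P_\ell$ has bounded coefficients, and $B^\ell$ is independent of $(P_{\ell-1},P_\ell)$. By (11), every $Y_\ell$ is in $L^p$, and
$$
\mathbb EY_\ell=\mathbb EP_\ell(\mu)-\mathbb EP_{\ell-1}(\mu).
$$

Choose $N_1\ge n_0$ such that, for $n\ge N_1$, Lemma 5 holds and each coordinate of $B_1-\mu$ has $L^p$ norm at most $r$. The latter is possible by the $L^p$ law of large numbers.

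If $\ell\ge1$ and $n_{\ell-1}\ge N_1$, then (11), applied conditionally on the polynomials, and Lemma 5 give $\|Y_\ell\|_p\le2(\Gamma+1)e^{-2k_{\ell-1}}$. Hence
$$
\big\|e^{k_{\ell-1}}Y_\ell\mathbf 1_{\{J\ge\ell\}}\big\|_p\le2(\Gamma+1)e^{-3k_{\ell-1}/2}\le\frac{2(\Gamma+1)e^{-\kappa(N)}}{n_{\ell-1}}.\tag{13}
$$
The last step uses $k_{\ell-1}\ge\kappa(N)$ and $k_{\ell-1}\ge2\log n_{\ell-1}$.

The series defining $\hat g_N$ therefore converges absolutely in $L^p$ for every $N$. Its expectation telescopes to $\lim_\ell\mathbb EP_\ell(\mu)$, which equals $g(\mu)$ by Lemma 5. This proves part 2 and the finiteness of the variance. Lemma 5 also gives the bias bound for the first stage $Y_0$ in part 4.

### Step 5: efficiency

Let $p=2$ and $N\ge N_1$, and write $k,b,B$ for the quantities of stage 0. Summing (13),
$$
\|\hat g_N-Y_0\|_2\le4(\Gamma+1)e^{-\kappa(N)}/N.
$$

Let $Q$ be the Taylor polynomial of $g$ at $\mu$ of degree $k-1$. Truncating a series decreases its norm, so $|P_0-Q|_{\mu,r}\le|P_0-g|_{\mu,r}$. By (11) and Lemma 5,
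$$
\|Y_0-Q[B]\|_2\le(\Gamma+1)e^{-2k}\le(\Gamma+1)e^{-\kappa(N)}/N .
$$

Write $Q[B]=g(\mu)+\nabla g(\mu)\cdot(\bar B-\mu)+R$, where $\bar B$ is the mean of the batch means and $R$ collects the degrees $2\le j<k$. For these degrees, $\binom kj\ge k$. Applying (12) with $\tau=s/\sqrt b\le r$ gives
$$
\sqrt N\,\|R\|_2\le s\cdot\frac{\Gamma s}{r^2\sqrt b}\sqrt{\frac N{bk}} .
$$

Finally, $\bar B$ averages $bk$ of the first $N$ samples. So each coordinate of $\sqrt N(\bar B-\bar V_N)$ has $L^2$ norm at most $s\sqrt{N/(bk)-1}$. Since $b\to\infty$ and $bk/N\to1$, these bounds prove (2) for both $Y_0$ and $\hat g_N$.

All bounds depend on the law only through $r$, $\Gamma$, $|\mu|$ and $s$. Indeed, $\eta\le s^2/(ar^2)$ and $\sum_c|\partial_cg(\mu)|\le\Gamma/r$. By (10) and compactness, $r$ and a bound on $\Gamma$ can be chosen uniformly on compact subsets of $\Omega$. This completes parts 3 and 4.

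### Step 6: the converse

Let $V$ be supported on the vertices of the box, with independent coordinates and mean $\mu$. Then $\mathbb E[\hat g\,\mathbf 1_{\{T\le n\}}]$ is a polynomial in $\mu$ of degree at most $n$ in each variable. By Cauchy–Schwarz, it is uniformly within $O(e^{-\kappa(n)/2})$ of $g(\mu)$.

So the best uniform approximation error $E_n$ by such polynomials is $O(e^{-\kappa(n)/2})$ for every admissible $\kappa$. In particular, $E_n\to0$.

Suppose $E_n$ does not decay geometrically. Then $E_n>0$ and $\log(1/E_n)=o(n)$ along a subsequence. Some admissible $\kappa$ exceeds $4\log(1/E_n)$ along that subsequence, giving $E_n=O(E_n^2)$. This is a contradiction.

Bernstein's classical theorem says that a function on a box whose polynomial approximation errors decay geometrically is real-analytic in the interior. This finishes the proof. ∎

## 5. Proof of Theorem 3

### Part (a)

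Let $M=4LN$ and $\epsilon=(\bar\rho^{\,p-1}-1)/M^p$, so that $\epsilon M\le1$. Compare two problems. In the first, $(w,f)=(1,0)$ always. In the second, $(w,f)=(M,1)$ with probability $\epsilon$, and $(w,f)=(1,0)$ otherwise.

In the second problem, $1\le Z\le2$ and $\mathbb E\omega^p\le1+\epsilon M^p=\bar\rho^{\,p-1}$. So both problems are in the class, and their targets differ by at least $\epsilon M/2$.

The two laws of the sample are within $N\epsilon$ in total variation. The two expectations of the estimator therefore differ by at most $LN\epsilon=\epsilon M/4$. Hence $2\beta\ge\epsilon M/4$, which is the claim. ∎

### Two lemmas

**Lemma 6.** Let $Q_\epsilon=(1-\epsilon)Q_0+\epsilon Q_1$ be laws of $(w,f)$. Let $b>0$ and $\eta=b/(1+2b)$. If an $N$-sample estimator satisfies $\mathbb E_{Q_\eta}|\hat F|\le L$, then $u(\epsilon)=\mathbb E_{Q_\epsilon}\hat F$ is a polynomial, and $|u(z)|\le Le^{2bN}$ for complex $|z|\le b$.

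*Proof.* For $S\subset\{1,\dots,N\}$, let $h_S$ be the mean of $\hat F$ when the samples in $S$ have law $Q_1$ and the others have law $Q_0$. Then $u(z)=\sum_Sh_Sz^{|S|}(1-z)^{N-|S|}$. For $|z|\le b$,
$$
|u(z)|\le(1+2b)^N\sum_S|h_S|\,\eta^{|S|}(1-\eta)^{N-|S|}\le Le^{2bN}.\qquad∎
$$

**Lemma 7.** Let $u$ be a polynomial. Suppose $|u|\le\delta$ on an interval of length $h$ in $[-a,a]$, and $|u|\le\Lambda$ on the circle $|z|=5a$. Then for every integer $n\ge1$ and every $|z|\le a$,
$$
|u(z)|\le\delta(4ea/h)^n+\Lambda2^{-n}.
$$

*Proof.* Interpolate $u$ at $n+1$ equally spaced points $x_0,\dots,x_n$ spanning the interval. By Lagrange's formula, the interpolant at $z$ is bounded by
$$
\delta\sum_{j=0}^n\frac{(2a)^n}{(h/n)^n\,j!\,(n-j)!}=\delta\,\frac{(4an/h)^n}{n!}\le\delta(4ea/h)^n.
$$
By Hermite's formula, the interpolation error is
$$
\frac1{2\pi i}\oint_{|\zeta|=5a}\frac{u(\zeta)}{\zeta-z}\prod_{j=0}^n\frac{z-x_j}{\zeta-x_j}\,d\zeta .
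$$
Its modulus is at most $\frac54\Lambda2^{-n-1}$. ∎

### Part (b)

For $c\in\{0,1\}$, let $(w,f)=(1,c)$ with probability $\epsilon$, and $(w,f)=(0,0)$ otherwise. Then $\pi(f)=c$ and $\rho_p=1/\epsilon$. The problem is in the class when $\epsilon\ge1/\bar\rho$.

Let $u_c(\epsilon)$ be the mean of the estimator, and put $u=1-u_1+u_0$. The two laws agree at $\epsilon=0$, so $u(0)=1$. Also $|u|\le2\beta$ on $[1/\bar\rho,2/\bar\rho]$.

Apply Lemma 6 with $b=10/\bar\rho$. This is allowed because $\eta=10/(\bar\rho+20)\ge1/\bar\rho$. It gives $|u(z)|\le\Lambda:=3Le^{20N/\bar\rho}$ for $|z|\le b$.

Now apply Lemma 7 at $z=0$, with $a=2/\bar\rho$, $h=1/\bar\rho$ and $n=\lceil\log_2(2\Lambda)\rceil$:
$$
1\le2\beta(8e)^n+\tfrac12 .
$$
Since $8e<2^5$ and $2^n\le4\Lambda$, we obtain $\beta\ge\frac14(4\Lambda)^{-5}$, as claimed. ∎

### Part (c)

Here $\pi(f)=1/Z$. Give $\mathcal Q$ the complete metric $\sum_je^{\sqrt j}|Q(j)-Q'(j)|$.

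Suppose the bias decays exponentially under every law. Then $\mathcal Q$ is the union over $m\in\mathbb N$ of the sets
$$
\mathcal A_m=\big\{Q:\ \mathbb E_Q\hat F_N^2\le m\ \text{ and }\ |\mathbb E_Q\hat F_N-1/Z(Q)|\le me^{-N/m}\ \text{ for all }N\big\}.
$$
Each $\mathcal A_m$ is closed. The second-moment bound passes to limits by Fatou's lemma. Between two laws that satisfy it, Cauchy–Schwarz gives
$$
|\mathbb E_Q\hat F_N-\mathbb E_{Q'}\hat F_N|\le(2mN\|Q-Q'\|_1)^{1/2},
$$
and $1/Z(Q)$ is continuous. By Baire's theorem, some $\mathcal A_m$ contains a ball. Let $Q_0$ be its centre and $Z_0=Z(Q_0)$.

For a large integer $M$, put
$$
Q_\epsilon=(1-\epsilon)Q_0+\epsilon\delta_M,\qquad a=\frac{Z_0}{M-Z_0},\qquad h=e^{-2\sqrt M}.
$$
For $\epsilon\le h$, the distance from $Q_\epsilon$ to $Q_0$ is $O(e^{-\sqrt M})$. Also $a\log(4ea/h)=O(M^{-1/2})$. We can therefore fix $M$ such that
$$
Q_\epsilon\in\mathcal A_m\ \text{ for }0\le\epsilon\le h,\qquad h\le a,\qquad20a\log(4ea/h)\le\frac1{2m}.
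$$

Let $u_N(\epsilon)=\mathbb E_{Q_\epsilon}\hat F_N$, and consider the polynomial
$$
\psi_N(z)=1-\big(Z_0+z(M-Z_0)\big)u_N(z).
$$
It satisfies $\psi_N(-a)=1$. On $[0,h]$ it is $O(e^{-N/m})$, by the definition of $\mathcal A_m$. On $|z|=5a$ it is $O(e^{10aN})$, by Lemma 6 with $b=5a$ and the second-moment hypothesis at the fixed law $Q_\eta$.

Lemma 7 with $n=\lceil20aN\rceil$ now gives
$$
1=|\psi_N(-a)|\le O\big(e^{-N/(2m)}\big)+O\big(e^{10aN}2^{-20aN}\big)\longrightarrow0 .
$$
This contradiction proves the first claim.

For the second claim, let $\hat F$ be a sequential unbiased estimator with stopping time $T$, and put $\hat F_N=\hat F\,\mathbf 1_{\{T\le N\}}$. These are $N$-sample estimators with bounded second moments. Their bias is at most $\|\hat F\|_2\,\mathbb P(T>N)^{1/2}$. If $T$ had an exponential moment under every law, this would contradict the first claim. ∎

## 6. Scope

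The constants have not been optimized, and we make no claim about performance at small $N$. The efficiency statement in Theorem 2 is asymptotic, although unbiasedness holds for every $N$.

As in [1], cost counts draws. Expanding the product computes (1) in $O(N^2)$ arithmetic operations. For fixed $d$, and given the Taylor coefficients of $g$, a stage of Theorem 2 takes $O(n)+\operatorname{poly}(k)$ operations, because its polar forms can be read from the coefficients of $\prod_i(1+t\cdot B_i)$.

Both estimators can leave the range of $f$. By Theorem 3(a), any estimator with the guarantee of Theorem 1 must do so. See also [20] on the limits of nonnegative unbiased estimation.
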